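\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ci}{\check\imath}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\hskn}{K3^{[n]}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
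\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gr}{Gr}

\title[Mirror symmetry for non-symplectic involutions]{Mirror symmetry for non-symplectic involutions on manifolds of $\hskn$-type and of OG10-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Borcea--Voisin mirror symmetry from $K3$ surfaces to manifolds of $\hskn$-type and of OG10-type. Every non-symplectic involution whose anti-invariant lattice contains an isotropic vector of divisibility one has a mirror involution, and the two fixed loci have mirror Hodge diamonds with coefficients in explicit local systems of rank one. This follows from an isomorphism in cohomology which exchanges Lefschetz and monodromy operators, and which we construct as the signature of a Hermitian form on the Poincar\'e sheaf. The associated Calabi--Yau orbifolds have mirror Hodge numbers.
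\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to prove, in higher dimension, the mirror symmetry displayed by Nikulin's classification of non-symplectic involutions on $K3$ surfaces \cite{NikulinInv}. If the fixed curve of such an involution has $N$ components and total genus $N'$, then the fixed curve of the involution with the mirror lattice has $N'$ components and total genus $N$. Borcea \cite{Borcea} and Voisin \cite{Voisin} obtained from this fact their mirror pairs of Calabi--Yau threefolds.

For manifolds of $\hskn$-type, the lattices of non-symplectic involutions were studied by Camere, Cattaneo and Cattaneo \cite{CCC}, and lattice-theoretic mirrors were defined by Camere \cite{Camere}. The argument of Borcea and Voisin does not carry over, since it needs a description of both fixed loci. For most families in \cite{CCC} no projective model is available, and even counting the components of the fixed locus is a difficult problem, solved for invariant lattice $\langle2\rangle$ in \cite{FMOS}. Moreover, the obvious generalization is false: Camere, Garbagnati and Mongardi \cite{CGM} observed that for $n=2$ the lattice-theoretic mirror does not give a mirror of the Calabi--Yau quotient. We show that the symmetry holds once a B-field is taken into account, and we prove it without describing either fixed locus.

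\subsection*{IHS manifolds and involutions}

Throughout, $X$ is an irreducible holomorphic symplectic (IHS) manifold of dimension $2n$, either of $\hskn$-type with $n\geq2$ or of OG10-type, in which case $n=5$. We denote by $L$ the lattice $H^2(X,\IZ)$, by $A_L$ its discriminant group and by $\cM_L$ the moduli space of marked manifolds. A non-symplectic involution $i$ has a hyperbolic invariant lattice $T$ and an anti-invariant lattice $S$. Its fixed locus $F$ is smooth of pure dimension $n$, or empty \cite{BeauInv}. We use the following facts.
\begin{enumerate}
\item[(F1)] A parallel transport operator which is a Hodge isometry and maps a K\"ahler class to a K\"ahler class is induced by an isomorphism \cite[Thm.~1.3]{Markman}.
\item[(F2)] The monodromy operators are the orientation preserving isometries acting as $\pm\id$ on $A_L$ (\cite[Lemma~9.2]{Markman}, \cite{Onorati}).
\item[(F3)] Automorphisms act faithfully on $L$ (\cite[Prop.~10]{BeauRmks}, \cite{MW}).
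\item[(F4)] There is a constant $C$, depending only on the deformation type, such that the K\"ahler cone is cut out in the positive cone by integral $(1,1)$-classes $w$ with $-C\leq w^2<0$ \cite{AV}.
\end{enumerate}

\subsection*{Structure of the paper and main results}

In Section \ref{sec: lattices} we attach to each $\xi\in S$ a local system $\cL_\xi$ of rank one on $F$, trivial for $\xi=0$, and we define the mirror of $(X,i,\xi)$ by an explicit formula on $L$. Our main result is the following.

\begin{thm}[Proposition \ref{prop: datum} and Theorem \ref{thm: main}]
Let $i$ be a non-symplectic involution of $X$, let $f\in S$ be an isotropic vector of divisibility one in $L$, and let $\xi\in S\cap f^\perp$, for instance $\xi=0$. Then $(X,i,\xi)$ has a mirror $(\check X,\ci,\check\xi)$, and for all $p,q$
\[h^{p,q}(F,\cL_\xi)=h^{n-p,q}(\check F,\cL_{\check\xi}).\]
More precisely, both pairs can be deformed into maximal degenerations along which these cohomology groups have Hodge--Tate limits, and there is an isomorphism $H^*(F,\cL_\xi)\cong H^*(\check F,\cL_{\check\xi})$ which exchanges Lefschetz and monodromy operators.
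\end{thm}

Neither involution is assumed to be natural, or induced from a surface. The vector $f$ is a large complex structure limit of the family. It exists whenever $\rk T\leq9$, hence for all the families of \cite[Thm.~3.11]{CCC}. If $n-1$ is squarefree or $X$ is of OG10-type, it exists whenever $S$ is isotropic, in particular if $\rk S\geq5$.

\begin{thm}[Theorem \ref{thm: orbifolds}]
Let $Y$ be the Calabi--Yau orbifold $X/i$ for $n$ even, and $(X\times A)/(i,-1)$, with $A$ an elliptic curve, for $n$ odd. Then
\[h^{p,q}_{\mathrm{orb}}(Y,\xi)=h^{\dim Y-p,q}_{\mathrm{orb}}(\check Y,\check\xi).\]
\end{thm}

In Section \ref{sec: models} we realize $i$ and $\ci$, after a hyperk\"ahler rotation, as real structures on twists of a single self-dual Lagrangian fibration. In Section \ref{sec: signature} we show that its Poincar\'e sheaf carries a Hermitian form. The signature of this form is a correspondence between $F$ and $\check F$, and an argument of Smith type shows that it is invertible. In Section \ref{sec: hodge} we recover the Hodge numbers, using that the fiberwise inversion becomes antiholomorphic after the rotation. Section \ref{sec: examples} contains examples.

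The use of a hyperk\"ahler rotation follows the treatment of the $K3$ case by Gross and Wilson \cite{GW}, and B-fields enter as in Hausel--Thaddeus \cite{HT}. Topological $K$-theory was used for related dualities by Gomi \cite{Gomi}, Treumann \cite{Treumann} and Groechenig--Shen \cite{GS}. The statement on the cohomology of $X$ itself, Theorem \ref{thm: main}(2), is an equivariant analogue of a result of Verbitsky \cite{Verbitsky}. A different extension of Borcea--Voisin duality, to hypersurfaces, is given in \cite{CKV}. The Poincar\'e sheaf is due to Arinkin \cite{Arinkin} for $\hskn$-type. For OG10-type we rely on the recent preprint of Yu \cite{Yu}.

\subsection*{Notations and conventions}

Root lattices are negative definite. We write $L=U\oplus K$, where $U$ has a basis $e,f$ with $e^2=f^2=0$ and $(e,f)=1$. For $\hskn$-type, $K=U^{\oplus2}\oplus E_8^{\oplus2}\oplus\IZ\delta$ with $\delta^2=-2(n-1)$. For OG10-type, $K=U^{\oplus2}\oplus E_8^{\oplus2}\oplus A_2$ and we put $\delta=0$. In both cases $n+1+\delta^2/2$ is even.

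For $x\in K_\IC$, the Eichler transvection $E_x\in O(L_\IC)$ is given by
\[E_x(f)=f,\qquad E_x(k)=k-(x,k)f\quad(k\in K),\qquad E_x(e)=e+x-\tfrac12x^2f.\]
We have $E_xE_{x'}=E_{x+x'}$, and we set $\mu=E_{\delta/2}$. Cohomology has complex coefficients unless otherwise stated, and $\nu$ is the operator acting as $(\ii)^d$ in degree $d$.

\section{Mirror involutions of the lattice \texorpdfstring{$L$}{L}}\label{sec: lattices}

\subsection{Local systems on the fixed locus}

Let $\xi\in S$, and let $R$ be a $C^\infty$ complex line bundle on $X$ with $c_1(R)=\xi$. Then $i$ lifts to an antilinear map $\gamma$ of $R$. As $X$ is simply connected, nowhere vanishing functions have logarithms, so we can rescale $\gamma$ to obtain $\gamma^2=\pm1$. For the same reason the sign and the isomorphism class of $(R,\gamma)$ depend only on $\xi$. We say that $R$ is \emph{Real} if $\gamma^2=1$.

If $F\neq\emptyset$, then $R$ is Real, because an antilinear automorphism of a line has positive square. The vectors fixed by $\gamma$ form a real line bundle on $F$, and we denote by $\cL_\xi$ its complexified orientation local system. We have $\cL_{\xi+\xi'}\cong\cL_\xi\otimes\cL_{\xi'}$, so $\cL_\xi$ depends only on $\xi$ modulo $2S$. The group $H^*(F,\cL_\xi)$ is the anti-invariant cohomology of an \'etale double cover of $F$. We write $h^{p,q}(F,\cL_\xi)$ for its Hodge numbers.

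\subsection{Mirror pairs}

\begin{defi}
A \emph{mirror datum} $(r,a,b,m)$ consists of an involution $r\in O(K)$ which acts as $\pm\id$ on $A_K$ and whose eigenlattices $K_+$, $K_-$ are both hyperbolic, of vectors $a\in K_+$, $b\in K_-$, and of an integer $m$. We set
\begin{align*}
\rho&=E_a\circ(-\id_U\oplus\, r),&\xi&=\tfrac12(\delta-\rho\delta)+b+mf,\\
\check\rho&=E_b\circ(-\id_U\oplus-r),&\check\xi&=\tfrac12(\delta-\check\rho\delta)+a+mf.
\end{align*}
Two triples $(X,i,\xi)$ and $(\check X,\ci,\check\xi)$ are \emph{mirror} if $X$ and $\check X$ are marked manifolds in the same connected component of $\cM_L$, with $i^*=\rho$ and $\ci^*=\check\rho$.
\end{defi}

Both $\rho$ and $\check\rho$ are involutions, and they are monodromy operators by (F2). For $a=b=0$ we have $S=U\oplus\check T$ and $\check S=U\oplus T$, which is lattice-theoretic mirror symmetry. In general the vector $a$, which modifies the gluing of $T$ and $S$, becomes part of the B-field of the mirror, and conversely.

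The vectors $a_0=\frac12(\delta+r\delta)$ and $b_0=\frac12(\delta-r\delta)$ lie in $K_+$ and $K_-$, and
\begin{equation}\label{eq: xi}
\xi=b_0+b+\bigl(m+\tfrac12(a,\delta)\bigr)f,\qquad\check\xi=a_0+a+\bigl(m+\tfrac12(b,\delta)\bigr)f.
\end{equation}

\begin{prop}\label{prop: datum}
Let $i$ be a non-symplectic involution of $X$, let $f\in S$ be isotropic of divisibility one in $L$, and let $\xi\in S\cap f^\perp$. Then, for a suitable marking, $i^*$ and $\xi$ come from a mirror datum. Such a vector $f$ exists if $\rk T\leq9$. If $n-1$ is squarefree or $X$ is of OG10-type, any primitive isotropic vector of $S$ can be used.
\end{prop}

\begin{proof}
The vector $f$ lies in a copy of $U$, whose complement is isometric to $K$ by \cite[Thm.~1.14.2]{Nikulin}. Let $r$ be the involution induced by $i^*$ on $f^\perp/f=K$. It acts as $\pm\id$ on $A_K$ by (F2), and its eigenlattices are hyperbolic because $T$ is. An isometry which fixes $f$ and acts trivially on $f^\perp/f$ is a transvection, so $i^*=E_a\circ(-\id_U\oplus\,r)$ for some $a\in K$. Its square is $E_{a-ra}$, hence $a\in K_+$. Since $S\cap f^\perp=K_-\oplus\IZ f$, we can solve \eqref{eq: xi} for $b$ and $m$.

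The group $A_S$ has length at most $\rk T+1$. Thus for $\rk T\leq9$ the lattice $S$ contains $U$, by \cite[Cor.~1.13.5]{Nikulin}. Finally, a primitive isotropic vector of divisibility $d$ gives an isotropic element of order $d$ in $A_L$. This forces $d^2\mid n-1$ for $\hskn$-type and $d=1$ for OG10-type.
\end{proof}

For $s=\pm1$, we denote by $H^*(X)^s$ the $s$-eigenspace of $i^*$.

\begin{theorem}\label{thm: main}
For every mirror datum, every connected component of $\cM_L$ contains mirror triples $(X,i,\xi)$ and $(\check X,\ci,\check\xi)$. Any two mirror triples satisfy:
\begin{enumerate}
\item $h^{p,q}(F,\cL_\xi)=h^{n-p,q}(\check F,\cL_{\check\xi})$;
\item $h^{p,q}(X)^s=h^{2n-p,q}(\check X)^{(-1)^ns}$.
\end{enumerate}
Moreover, $(X,i)$ and $(\check X,\ci)$ are deformation equivalent to the fibers of two families over a punctured disc, with invariant polarizations $h$, $\check h$ and monodromy logarithms $N$, $\check N$, such that the following holds. Let $(V,\check V)$ be one of the pairs
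\begin{equation}\label{eq: pairs}
\bigl(H^*(F,\cL_\xi),\,H^*(\check F,\cL_{\check\xi})\bigr),\qquad\bigl(H^*(X)^s,\,H^*(\check X)^{(-1)^ns}\bigr).
\end{equation}
Then the limit mixed Hodge structures on $V$ and $\check V$ are Hodge--Tate, and there is an isomorphism $\Phi\colon V\to\check V$ with $\Phi\circ h=\pm\check N\circ\Phi$ and $\Phi\circ N=\pm\check h\circ\Phi$.
\end{theorem}

The proof occupies the next three sections. We fix a mirror datum and a connected component $\cM^0$ of $\cM_L$.

\section{Existence of real models}\label{sec: models}

\subsection{Self-dual fibrations}

\begin{defi}
A \emph{self-dual fibration} is a marked projective IHS manifold $M$ with a flat Lagrangian fibration $\pi\colon M\to B=\IP^n$ with integral fibers, such that:
\begin{enumerate}
\item[(a)] the smooth locus $J$ of $\pi$ is a commutative group scheme, its group law extends to an action on $M$, and its inversion extends to an involution $j$ of $M$;
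\item[(b)] no non-trivial automorphism of $B$ preserves the discriminant of $\pi$;
\item[(c)] $\pi^*\cO(1)$ has class $f$, the class $e$ restricts to a principal polarization on the smooth fibers, and $j^*=\mu(\id_U\oplus-\id_K)\mu^{-1}$;
\item[(d)] the Poincar\'e bundle of this polarization extends to a maximal Cohen--Macaulay sheaf $\cP$ on $Z=M\times_BM$, which is invertible on $J\times_BM$ and $M\times_BJ$, is trivial along the two zero sections, and is the kernel of an autoequivalence of $D^b(M)$.
\end{enumerate}
\end{defi}

Since $j$ is non-symplectic, the period of $M$ is $\mu(\sigma)$ for a point $\sigma$ of the period domain of $K$. The next statement collects known results.

\begin{prop}\label{prop: input}
For all $\sigma$ in one connected component of the period domain of $K$, outside a proper closed analytic subset, there is a self-dual fibration in $\cM^0$ with period $\mu(\sigma)$.
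\end{prop}

\begin{proof}
For $\hskn$-type we take the compactified Jacobian of degree zero of $|H|$, where $(\Sigma,H)$ is a general polarized $K3$ surface of genus $n$. For OG10-type we take the compactified intermediate Jacobian fibration of a general cubic fourfold \cite{LSV}. For (a) see \cite{AF,LSV,Sacca}. Property (d) is \cite[Thms.~A and C]{Arinkin}, which hold in families, in the first case. In the second case it is the main result of \cite{Yu}, applied to the description of $M$ as a compactified Prym variety (see also \cite{HS}). The discriminant is the dual variety of $\Sigma$, of the branch sextic if $n=2$, or of the cubic. Hence (b) follows from biduality.

To obtain (c), we may assume that $M$ is very general. Then $j^*$ is the identity on the N\'eron--Severi lattice, which has rank two, and $-\id$ on its complement. For OG10-type the N\'eron--Severi lattice is $U$ \cite{Sacca}. For $\hskn$-type, $L$ is the complement of $(0,H,1-n)$ in the Mukai lattice and $f=(0,0,1)$. The N\'eron--Severi lattice is spanned by $f$ and $(-2,H,0)$, and its complement $H^\perp$ maps isomorphically onto $f^\perp/f$. For any splitting $L=U\oplus K$ we thus have $H^\perp=E_d(K)$ with $d\in K^\vee$. The order of $d$ in $A_K$ is the divisibility of $f$ in the N\'eron--Severi lattice, namely two. So $d\equiv\delta/2$ modulo $K$, and a change of splitting gives $d=\delta/2$. In both cases $e$ restricts to a multiple of the principal polarization, and the multiple is one because $e^nf^n=n!$ by the Fujiki relation.

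The two families have $19$ and $20$ moduli, and their period maps to an arithmetic quotient of the period domain of $K$ are algebraic and dominant. This proves the statement for some component of $\cM_L$. The group $\mu O(K)\mu^{-1}\subset O(L)$ preserves (c). It permutes the components transitively, by (F2) and the surjectivity of $O(K)\to O(A_K)$.
\end{proof}

We choose vectors $y_\pm\in2K_\pm$ of positive square and put
\[h=E_{a/2}(y_+),\qquad\check h=E_{b/2}(y_-).\]
These classes are fixed by $\rho$ and $\check\rho$ respectively. If mirror triples are given, we require $h$ to be ample on $X$ and $\check h$ to be ample on $\check X$. Let
\[\sigma=\frac{y_+}{|y_+|}-\ii\,\frac{y}{|y|},\qquad y=\pm y_-,\]
where the sign is chosen so that $\sigma$ lies in the component of Proposition \ref{prop: input}. For real $y_\pm$, these points form a totally real submanifold of maximal dimension of the period domain. Its intersection with a proper closed analytic subset is nowhere dense. We can therefore assume that Proposition \ref{prop: input} applies to $\sigma$, and that
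\begin{equation}\label{eq: generic}
\text{no non-zero $k\in K$ with $k^2\geq-C$ is orthogonal to $\sigma$.}
\end{equation}
Let $M$ be the resulting self-dual fibration, and $\Omega$ its symplectic form of class $\mu(\sigma)$.

\subsection{Translations and real structures}

Let $\omega_B$ be a K\"ahler form on $B$ in the hyperplane class. For $x\in K_\IR$ we put
\[\Omega_x=\Omega-(x-\delta/2,\sigma)\,\pi^*\omega_B,\qquad\text{so that}\qquad[\Omega_x]=E_x(\sigma).\]
By \cite{BDV}, $\Omega_x$ is holomorphic symplectic for a unique complex structure $M_x$ on the differentiable manifold $M$, and $\pi\colon M_x\to B$ is holomorphic. These degenerate twistor deformations of $M=M_{\delta/2}$ are all K\"ahler \cite[Thm.~4.7]{SV}.

\begin{lemma}\label{lemma: kahler}
For $\lambda>C$, the class $E_x(e+\lambda f)$ is K\"ahler on $M_x$.
\end{lemma}

\begin{proof}
This class has type $(1,1)$ and positive square, and it pairs positively with the nef class $f$. Let $w$ be one of the classes of (F4), positive on the K\"ahler cone, and write $E_{-x}(w)=pe+qf+k$. Then $p=(w,f)$ is a non-negative integer, and $k$ is orthogonal to $\sigma$, so $k^2\leq0$. If $p=0$, then $k\in K$ and $k^2=w^2$, which contradicts \eqref{eq: generic}. Hence $p\geq1$ and $2pq=w^2-k^2\geq-C$. We obtain $(w,E_x(e+\lambda f))=q+\lambda p>0$.
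\end{proof}

\begin{lemma}\label{lemma: real}
There is an antiholomorphic involution $c$ of $M$ with $c^*=\mu(-\id_U\oplus\,r)\mu^{-1}$. It covers an involution $c_B$ of $B$, commutes with $j$ and preserves the zero section.
\end{lemma}

\begin{proof}
The isometry $\mu(-\id_U\oplus\,r)\mu^{-1}=E_{a_0}(-\id_U\oplus\,r)$ is a monodromy operator. It maps $[\Omega]$ to $[\overline\Omega]$, and the K\"ahler class $\mu(e+\lambda f)$ to its opposite. The conjugate of $M$ lies on a twistor line through $M$, so (F1) provides $c$. By (F3), $c^2=\id$ and $cjc=j$. As $c^*f=-f$, the map $c$ descends to $B$.

The image of the zero section is a holomorphic section fixed by $j$, and the translation by this section has order at most two. It acts trivially on the sheaves $R^k\pi_*\IQ$, hence unipotently, and so trivially, on $L$. By (F3) the section is zero.
\end{proof}

From now on we take $\omega_B$ with $c_B^*\omega_B=-\omega_B$.

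\begin{lemma}\label{lemma: translations}
For each $k\in K$ there is a $C^\infty$ section $s_k$ of $J\to B$ such that the translation $\tau_k$ by $s_k$ acts as $E_k$ on $L$, and $\tau_k^*\Omega_x=\Omega_{x+k}$ for all $x$.
\end{lemma}

\begin{proof}
By (F1), (F2) and Lemma \ref{lemma: kahler}, there is a biholomorphism $\tau_k\colon M_{\delta/2+k}\to M$ with $\tau_k^*=E_k$. It satisfies $\tau_k^*\Omega=\Omega_{\delta/2+k}$. Since it fixes $f$, it induces an automorphism of $B$ preserving the discriminant, and this is the identity by (b). The formula for $\Omega_x$ follows.

The Hamiltonian vector field of a local holomorphic function on $B$ is vertical, so it is the same for all the forms $\Omega_x$. Hence $\tau_k$ commutes with the flows of these fields, and so with the action of $J$. It is therefore the translation by the image $s_k$ of the zero section.
\end{proof}

We also have $c^*\Omega_x=\overline{\Omega_{a_0-rx}}$ and $j^*\Omega_x=-\Omega_{\delta-x}$. Indeed, in each identity the two sides have the same class and differ by a multiple of $\pi^*\omega_B$. Thus an element of the group generated by $c$, $j$ and the $\tau_k$ which acts trivially on $L$ preserves $\Omega$, and is the identity by (F3). Relations in this group can therefore be checked on $L$.

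Let $u=a_0-a\in K_+$ and $\check u=b_0-b\in K_-$. We define four involutions of $M$:
\[i=\tau_uc,\qquad j_u=\tau_uj,\qquad\ci=\tau_{\check u}jc,\qquad j_{\check u}=\tau_{\check u}j.\]
Then $i^*=\rho$ and $\ci^*=\check\rho$. We put $\tau=\tau_y$. Both $\tau$ and $j_u$ commute with $i$.

The construction is symmetric. If we replace $(r,a,b,y_+,y_-,c)$ by $(-r,b,a,y_-,y_+,jc)$, and $\Omega$ by $\pm\ii\,\Omega$, then $i$, $j_u$, $\tau$ are replaced by $\ci$, $j_{\check u}$, $\check\tau=\tau_{\mp y_+}$. Each statement below has a mirror version obtained in this way.

\subsection{Degenerations}

\begin{prop}\label{prop: degeneration}
There is a holomorphic family of complex structures $X_z$ on $M$, parametrized by a half-plane $\operatorname{Im}z\gg0$, such that:
\begin{enumerate}
\item $X_z\in\cM^0$, the class $h$ is ample, and $i$ is a non-symplectic involution of $X_z$;
\item $\tau\colon X_{z+1}\to X_z$ is holomorphic and $j_u\colon X_{-\bar z}\to X_z$ is antiholomorphic;
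\item any marked pair in $\cM^0$ whose involution acts as $\rho$, and on which $h$ is ample, is deformation equivalent to $(X_z,i)$ as a marked pair.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x_0=(a+b_0)/2$, so that
\[i^*=E_{x_0}(-\id_U\oplus\,r)E_{-x_0},\qquad j_u^*=E_{x_0}(\id_U\oplus-\id_K)E_{-x_0}.\]
For $z=t+\ii\,t'$ put $x=x_0+ty$ and $2\lambda=t'^2y^2$. Let $\omega_z$ be the Ricci-flat K\"ahler form on $M_x$ of class $E_x(e+\lambda f)/\sqrt{2\lambda}$. The forms $\omega_z$, $\operatorname{Re}\Omega_x$, $\operatorname{Im}\Omega_x$ have classes of square one, so they form a hyperk\"ahler triple. We let $X_z$ be the complex structure with K\"ahler form $\operatorname{Re}\Omega_x$ and symplectic form
\[\Theta_z=\operatorname{Im}\Omega_x+\ii\,\omega_z.\]
Its K\"ahler class is $h/|y_+|$, and $[\Theta_z]$ is a multiple of $E_{x_0+zy}(e)$.

The formulas above give
\[i^*\Omega_x=\overline{\Omega_x},\qquad\tau^*\Omega_x=\Omega_{x+y},\qquad j_u^*\Omega_x=-\Omega_{x_0-ty}.\]
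By uniqueness of Ricci-flat metrics, $i^*\omega_z=-\omega_z$, $\tau^*\omega_z=\omega_{z+1}$ and $j_u^*\omega_z=\omega_{-\bar z}$. Hence $i^*\Theta_z=-\Theta_z$, $\tau^*\Theta_z=\Theta_{z+1}$ and $j_u^*\Theta_z=-\overline{\Theta_{-\bar z}}$. This proves (1) and (2).

The structures $X_z$ depend smoothly on $z$, so locally they are induced by a map to a Kuranishi space. This map is holomorphic by the local Torelli theorem, because the period is holomorphic in $z$. By (F3) the local families glue, and $i$ acts holomorphically on the total space.

Finally, the period map embeds the marked manifolds of $\cM^0$ on which $h$ is ample in one component of the period domain of $h^\perp$, as the complement of a closed analytic subset \cite[\S\S7--8]{Markman}. Those with period in $\IP(S_\IC)$ thus form a connected family. On it $\rho$ is induced by an involution, by (F1) and (F3). This proves (3).
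\end{proof}

Proposition \ref{prop: degeneration} and its mirror version prove the existence statement in Theorem \ref{thm: main}. The quotients by $\tau$ and $\check\tau$ are the required families over a punctured disc. By (3), we may assume from now on that $F$ and $\check F$ are the fixed loci of $i$ and $\ci$ in $M$.

\section{The signature of the Poincar\'e sheaf}\label{sec: signature}

Let $G=\IZ/2\IZ$ act on $M\times M$ through $g=i\times\ci$. Its fixed locus is $F\times\check F$.

\subsection{Hermitian complexes}

We work with perfect complexes of modules over the sheaf $\cA$ of complex $C^\infty$ functions. On a compact manifold, their derived category is the homotopy category of bounded complexes of vector bundles \cite[II.2.3.2]{SGA6}.

Let $\cE$ be such a complex on a compact manifold $P$ with an involution $g$, and let $R$ be a Real line bundle. For a pairing $\beta\colon\cE\otimes g^*\overline\cE\to R[d]$, let $\beta^\dagger$ be the pairing obtained from $g^*\overline\beta$ by exchanging the two factors. We call $\beta$ a \emph{Hermitian form} if it is perfect and $\beta^\dagger=\beta$.

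Suppose first that $R$ is trivial and $d$ is even. After shifting $\cE$, and multiplying $\beta$ by $\ii$ if necessary, we have $d=0$. Vector bundles and their derived category have the same Witt group \cite[Thm.~4.3]{Balmer}. So $\cE$ is Witt equivalent to a vector bundle $\cE_0$ with a Hermitian form. On $P^g$, the bundle $\cE_0$ is the sum of a positive and a negative subbundle, and the class
\[\sgn(\cE)=\ch(\cE_0^+)-\ch(\cE_0^-)\in H^*(P^g)\]
depends only on the Witt class of $\cE|_{P^g}$.

The \emph{character} of a $G$-bundle is the difference of the Chern characters of its two eigenbundles on $P^g$. We claim that $[\cE]\in\KU(P)$ lifts to a class in $\KU_G(P)$ with character $\sgn(\cE)$. Using a metric, write the form on $\cE_0$ as $\langle Av,w\rangle$, with $A$ a self-adjoint linear map covering $g$. Then $A(A^2)^{-1/2}$ makes $\cE_0$ a $G$-bundle with character $\sgn(\cE)$. By Witt equivalence, $[\cE]-[\cE_0]=w+g^*w$ for some $w\in\KU(P)$. This class lifts to the induced class of $w$, whose character is zero, and the claim follows.

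Now let $R_1$, $R_2$ be Real line bundles on $(M,i)$, $(M,\ci)$, with classes $\xi_1$, $\xi_2$. Let $\cE$ be a complex on $M\times M$ with a Hermitian form with values in $(R_1\boxtimes R_2)[n]$. Let $W_1$ and $W_2$ be the total spaces of $R_1\oplus\IC^n$ and $R_2$, with their antilinear involutions. The exterior product is a Hermitian form on the Koszul complex of the zero section of $W=W_1\times W_2$, with values in $(R_1\boxtimes R_2)^{-1}[n+2]$. The tensor product of this complex with $\cE$ has a form with values in $\IC[2n+2]$, and it extends by zero to the fiberwise one-point compactification of $W$.

We apply the previous construction to this extension, and subtract from the lift the pull-back of its restriction to the section at infinity. This gives a class
\begin{equation}\label{eq: lift}
\widetilde{[\cE]}\in\widetilde\KU_G(W_1^+\wedge W_2^+),
\end{equation}
where $W_k^+$ is the Thom space, which lifts the image of $\pm[\cE]$ under the Thom isomorphism. By the Thom isomorphism for the real bundle $W^g\to F\times\check F$, its character is an element
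\[\sgn(\cE)\in H^*(F,\cL_{\xi_1})\otimes H^*(\check F,\cL_{\xi_2}).\]
The following properties are immediate from the definition.
\begin{enumerate}
\item[(S1)] $\sgn$ is compatible with isometries, with isomorphisms of $R_1$ and $R_2$, and with pull-back by equivariant diffeomorphisms of either factor. It changes sign with $\beta$.
\item[(S2)] For a line bundle $Q=Q_1\boxtimes Q_2$, the complex $\cE\otimes Q$ has a Hermitian form with values in $(R_1\boxtimes R_2)\otimes Q\otimes g^*\overline Q[n]$. On the fixed loci the real line bundles of $Q_k\otimes\overline{Q_k}$ are canonically oriented, and $\sgn(\cE\otimes Q)=\ch(Q)\sgn(\cE)$.
\item[(S3)] $\sgn(g^*\overline\cE)=\zeta\,(\nu\otimes\nu)\sgn(\cE)$ for a constant $\zeta$ with $\zeta^4=1$. Indeed, on $W^g$ the Koszul complex is real, and conjugation multiplies $\ch_p$ by $(-1)^p$.
\end{enumerate}

The next lemma is the key to invertibility. Its proof is an elementary case of the Atiyah--Segal completion argument.

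\begin{lemma}\label{lemma: smith}
If $[\cE]$, as a correspondence, induces an automorphism of the integral topological $K$-theory $\KU^*(M)$, then the tensor $\sgn(\cE)$ is non-degenerate.
\end{lemma}

\begin{proof}
Slant product with the class \eqref{eq: lift} is a map of $\KU_G$-module spectra
\[\KU_G\wedge W_1^+\longrightarrow\operatorname{Map}(W_2^+,\KU_G).\]
If we forget the action, the Thom isomorphisms and Poincar\'e duality identify it with the correspondence $\pm[\cE]$. So its cofiber $D$ is non-equivariantly contractible.

Let $\chi$ be the complex sign representation. Its unit circle is a free $G$-complex, so $S(\chi)_+\wedge D$ is equivariantly contractible. By the Thom isomorphism, the Euler class $1-\chi$ acts invertibly on the groups $\pi_k^G(D)$. Since $(1-\chi)^2=2(1-\chi)$, so does $2$. These groups are finitely generated, hence they are finite.

The slant product is therefore an isomorphism in rational equivariant $K$-theory. By the localization theorem \cite{Segal}, on the summand where $\chi=-1$ it is the slant product with the character $\sgn(\cE)$.
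\end{proof}

\subsection{The Hermitian form}

We regard $\cP$ as a sheaf on $M\times M$ and set $\bP=\cP\otimes_\cO\cA$. As $\cA$ is flat over $\cO$ \cite{Malgrange}, the sheaf $\bP$ is a perfect complex. For $q_1,q_2\in L$, we write $\bP(q_1,q_2)$ for its twist by the line bundle of class $(q_1,q_2)$. Clearly $\bP(f,-f)\cong\bP$. Let $I\subset\cA$ be the ideal generated by the holomorphic equations of $Z$.

\begin{lemma}\label{lemma: identities}
The sheaf $\bP$ is symmetric in the two factors, and:
\begin{enumerate}
\item $(c\times c)^*\overline\bP\cong\bP$ and $(j\times\id)^*\bP\cong(\id\times j)^*\bP$;
\item the derived dual of $\bP$ is $(j\times\id)^*\bP((n+1)f,0)[-n]$;
\item $(\tau_k\times\id)^*\bP\cong\bP(0,\mu k)$ for all $k\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B^\circ\subset B$ be the complement of the discriminant. The varieties $Z$ and $J\times_BZ$ are normal, and flat over $B$ with integral fibers. A reflexive sheaf of rank one on either of them, trivial along the zero section, is thus determined by its restriction over $B^\circ$. The usual properties of the Poincar\'e bundle then give the symmetry, statement (1), the isomorphism $\mathcal{H}om(\cP,\cO_Z)\cong(j\times\id)^*\cP$, and the theorem of the square
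\begin{equation}\label{eq: square}
(\alpha\times\id)^*\cP\cong p_{13}^*\cP\otimes p_{23}^*\cP\qquad\text{on }J\times_BM\times_BM,
\end{equation}
where $\alpha$ is the action. Statement (2) follows by duality, because $\cP$ is maximal Cohen--Macaulay and $Z$ is a local complete intersection with normal bundle $\pi^*T_B$.

For (3), consider the $C^\infty$ map
\[M\times M\longrightarrow(J\times_BM)\times M,\qquad(v,w)\mapsto(s_k(\pi v),v,w).\]
The equations of $J\times_BZ$ pull back to generators of $I$. Pulling back \eqref{eq: square}, we get $(\tau_k\times\id)^*\bP\cong\bP\otimes\mathcal Q$, where $\mathcal Q$ is the invertible $\cA/I$-module obtained from $p_{13}^*\cP$. Since $\cA/I$ is a fine sheaf, the exponential sequence shows that such modules are classified by their Chern class in $H^2(Z,\IZ)$. The class of $\mathcal Q$ is the pull-back from the second factor of $q=(s_k\pi,\id)^*c_1(\cP)\in L$.

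It remains to compute $q$. In rational cohomology over $B^\circ$ we have $c_1(\cP)=\alpha^*e-p_1^*e-p_2^*e$, since both sides vanish along the zero sections and agree on a fiber. So $q=\tau_k^*e-e$ over $B^\circ$. The fibers being integral, this means that $q\equiv k$ modulo $\IQ f$. Moreover $j^*q=-q$, and hence $q=\mu k$.
\end{proof}

We have $g=(c\times c)\circ(\tau_{-u}\times\tau_{\check u}j)$ and $(u,\check u)=0$. Lemma \ref{lemma: identities} gives
\begin{equation}\label{eq: conjugate}
g^*\overline\bP\cong\bigl((j_u\times\id)^*\bP\bigr)(\mu\check u,0).
\end{equation}
Taking duals and using $jj_u=\tau_{-u}$, we obtain
\begin{equation}\label{eq: dual}
\bP\cong(g^*\overline\bP)^\vee(\xi_1,\xi_2)[n],\qquad\xi_1=\mu\check u+m_1f,\quad\xi_2=\mu u+m_2f,
\end{equation}
for any integers $m_1,m_2$ with $m_1+m_2=-(n+1)$.

We compare these classes with \eqref{eq: xi}. Modulo $2S$ and $2\check S$ respectively,
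\begin{align*}
\xi_1-\xi&\equiv\bigl(m_1-m-\tfrac12(\delta,\,a+b_0-b)\bigr)f,\\
\xi_2-\check\xi&\equiv\bigl(m_2-m-\tfrac12(\delta,\,b+a_0-a)\bigr)f.
\end{align*}
The sum of the two coefficients is $-2m-(n+1+\delta^2/2)$, which is even. We choose $m_1$ so that both are even. Then $\cL_{\xi_1}\cong\cL_\xi$ and $\cL_{\xi_2}\cong\cL_{\check\xi}$. Let $R_1$, $R_2$ be the line bundles of classes $\xi_1$, $\xi_2$.

\begin{lemma}\label{lemma: form}
Assume that $F$ or $\check F$ is non-empty. Then $R_1$ and $R_2$ are Real, and $\bP$ has a Hermitian form with values in $(R_1\boxtimes R_2)[n]$. It is unique up to isometry and sign.
\end{lemma}

\begin{proof}
The space $Z$ is connected, and $H^1(Z,\IZ)=0$. Indeed, the Leray sequence of $\pi$ gives $H^0(B,R^1\pi_*\IQ)=0$, and we apply the Leray sequence of $Z\to B$. By flatness of $\cA$, the endomorphism ring of $\bP$ is $\Lambda=H^0(Z,\cA/I)$. Thus $\exp\colon\Lambda\to\Lambda^\times$ is surjective, with kernel $2\pi\ii\,\IZ$. The ring $\Lambda$ has the involution $\psi^\dagger=\overline{\psi\circ g}$.

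By \eqref{eq: dual} there is a perfect pairing $\beta$, and any other one is a multiple of $\beta$ by a unit of $\Lambda$. Let $\varepsilon=\pm1$ be the product of the signs $\gamma^2$ of $R_1$ and $R_2$. The pairing $\beta^\dagger$ is defined for either sign, and $\beta^{\dagger\dagger}=\varepsilon\beta$. Write $\beta^\dagger=\exp(\psi)\beta$. Then $\exp(\psi+\psi^\dagger)=\varepsilon$, so $\psi+\psi^\dagger$ is a purely imaginary constant. It is fixed by $\dagger$, hence it is zero. It follows that $\varepsilon=1$ and that $\exp(\psi/2)\beta$ is Hermitian. One of the bundles $R_k$ is Real by assumption, and so both are.

If $\beta$ and $\exp(\psi)\beta$ are both Hermitian, then $\psi-\psi^\dagger\in2\pi\ii\,\IZ$. Hence $\exp(\psi)=\pm\exp(\psi_0)$ with $\psi_0=\psi_0^\dagger$, and $\exp(\psi_0/2)$ is an isometry up to sign.
\end{proof}

\begin{prop}\label{prop: kernel}
Let $(V,\check V)$ be one of the pairs \eqref{eq: pairs}. There are a non-degenerate tensor $\kappa\in V\otimes\check V$ and non-zero constants $\zeta$, $\check\zeta$ such that, for suitable lifts of the diffeomorphisms to the local systems,
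\begin{align}
((\tau^*)^2\otimes1)\kappa&=(1\otimes\exp(\pm2\check h))\kappa,&(1\otimes(\check\tau^*)^2)\kappa&=(\exp(\mp2h)\otimes1)\kappa,\label{eq: monodromy}\\
(j_u^*\otimes1)\kappa&=\zeta\,(\nu\otimes\nu)\kappa,&(1\otimes j_{\check u}^*)\kappa&=\check\zeta\,(\nu\otimes\nu)\kappa.\label{eq: inversion}
\end{align}
\end{prop}

\begin{proof}
By symmetry it suffices to prove the identities on the left. Let $2l=(y,\check u)$. Then $\mu y+lf=\pm\check h$, so Lemma \ref{lemma: identities} and a direct computation give
\begin{equation}\label{eq: types}
(\tau\times\id)^*\bP\cong\bP(-lf,\pm\check h),\qquad\tau^*\xi_1=\xi_1-2lf,\qquad j_u^*\xi_1=\xi_1-2\mu\check u.
\end{equation}

\emph{The fixed loci.} We may assume that they are not both empty, and we take $\kappa=\sgn(\bP)$. A Fourier--Mukai equivalence induces an isomorphism on integral topological $K$-theory (see \cite[\S2]{AT}). So $\kappa$ is non-degenerate, by (d) and Lemma \ref{lemma: smith}.

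By (S2), a twist by $(q_1,q_2)$ changes the classes $(\xi_1,\xi_2)$ by $(q_1-\rho q_1,\,q_2-\check\rho q_2)$. Hence both sides of the isomorphism in \eqref{eq: types} have Hermitian forms with values in Real line bundles of classes $(\xi_1-2lf,\xi_2)$. We identify these bundles, factor by factor. This lifts $\tau$ to $\cL_\xi$, and gives a locally constant sign $\eta$ on $\check F$. By Lemma \ref{lemma: form} the two forms are isometric up to sign, so
\[(\tau^*\otimes1)\kappa=\pm(1\otimes\eta\exp(\pm\check h))\kappa.\]
Applying this twice we get \eqref{eq: monodromy}.

In the same way, both sides of \eqref{eq: conjugate} have Hermitian forms with values in Real line bundles of classes $(\xi_1,\xi_2)$. This time the second bundle is $R_2$ itself on both sides, so no sign appears on $\check F$. The class $\mu\check u$ is anti-invariant under $i$, hence it vanishes in $H^2(F)$. Now \eqref{eq: inversion} follows from (S1)--(S3).

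\emph{The ambient manifolds.} Let $\kappa_0=\ch(\bP)\exp(-(\xi_1+\xi_2)/2)\in H^*(M\times M)$, where $\xi_k$ is pulled back from the $k$-th factor. This tensor is non-degenerate by (d), and $g^*\kappa_0=(-1)^n\kappa_0$ by \eqref{eq: dual}. So its component $\kappa$ in $V\otimes\check V$ is non-degenerate. Taking Chern characters in \eqref{eq: types} and \eqref{eq: conjugate}, we find
\[(\tau^*\otimes1)\kappa_0=(1\otimes\exp(\pm\check h))\kappa_0,\qquad(j_u^*\otimes1)\kappa_0=(\nu\otimes\nu)g^*\kappa_0.\qedhere\]
\end{proof}

\section{Hodge numbers of mirror pairs}\label{sec: hodge}

\subsection{The fixed loci}

\begin{proof}[End of the proof of Theorem \ref{thm: main}]
Let $(V,\check V)$ be one of the pairs \eqref{eq: pairs}, and put $d=n$ for the first and $d=2n$ for the second. We use $\kappa$ to identify $V$ with the dual of $\check V$, and denote transposes by a superscript $t$. By \eqref{eq: monodromy}, $(\tau^*)^2$ and $(\check\tau^*)^2$ are unipotent. Write them as $\exp(2N)$ and $\exp(2\check N)$. Proposition \ref{prop: kernel} then reads
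\begin{equation}\label{eq: operators}
N=\pm\check h^t,\qquad h=\mp\check N^t,\qquad j_u^*=\zeta\,\nu\,\check\nu^t,
\end{equation}
where $\check\nu$ is the operator $\nu$ of $\check V$. For the Poincar\'e pairing on $\check V$, the operator $\check h$ is self-adjoint and $\check N$ is skew-adjoint. So Poincar\'e duality turns $\kappa$ into the required isomorphism $\Phi$.

\emph{The limits are Hodge--Tate.} The family $X_z$ defines a polarized variation of Hodge structure $\cF_z$ on each graded piece $V^k$. By Proposition \ref{prop: degeneration},
\[\cF_{z+2}=\exp(2N)\cF_z,\qquad j_u^*\cF_z=\overline{\cF_{-\bar z}}.\]
By Schmid's theorem \cite{Schmid}, the limit $\cF_\infty=\lim\exp(-zN)\cF_z$ exists, and together with the weight filtration of $N$ it is a mixed Hodge structure. The operator $\check\nu$ anticommutes with $\check h$, and $\nu$ commutes with $N$. So $j_u^*$ anticommutes with $N$, by \eqref{eq: operators}. Taking the limit along the imaginary axis, we get
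\[j_u^*\cF_\infty=\overline{\cF_\infty}.\]

By the Hard Lefschetz theorem for $\check V$, the weight filtration of $N=\pm\check h^t$ is dual to the filtration of $\check V$ by degree. Thus $\check\nu^t$ is a scalar on each of its graded pieces. Since $\nu$ is a scalar on $V^k$, the operator $j_u^*$ is a scalar on each $\Gr^W_lV^k$. On this pure Hodge structure we therefore have $\cF_\infty=\overline{\cF_\infty}$, which means that it is of Tate type. The same argument applies to $\check V$.

\emph{The Hodge numbers.} It follows that $h^{p,q}(V)=\dim\Gr^W_{2p}V^{p+q}$. Center the weight filtrations of $N$ and $h$ at zero. Then $h^{p,q}(V)$ is the dimension of the bigraded piece of weight $p-q$ for $N$ and of weight $d-p-q$ for $h$. The isomorphism $\Phi$ exchanges the two filtrations. Hence $h^{p,q}(V)=h^{p',q'}(\check V)$, where
\[p'-q'=d-p-q,\qquad d-p'-q'=p-q.\]
This gives $(p',q')=(d-p,q)$, and proves (1) and (2).
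\end{proof}

Taking $\xi=0$, we obtain statements on the ordinary cohomology of the fixed locus.

\begin{cor}
Let $i$ be a non-symplectic involution such that $S$ contains an isotropic vector of divisibility one in $L$. Then a deformation of $F$ has a degeneration whose limit mixed Hodge structure is Hodge--Tate in all degrees, and
\[h^{p+1,q-1}(F)\leq h^{p,q}(F)\qquad\text{for all }p\geq q.\]
\end{cor}

\begin{proof}
Apply Proposition \ref{prop: datum} and Theorem \ref{thm: main}. The inequalities are the Hard Lefschetz inequalities for $H^*(\check F,\cL_{\check\xi})$.
\end{proof}

\subsection{Calabi--Yau quotients}

Let $Y=X/i$ for $n$ even, and $Y=(X\times A)/(i,-1)$ for $n$ odd, where $A$ is an elliptic curve. This orbifold has trivial canonical bundle. Its twisted sector $F_Y$ consists of one copy of $F$ for $n$ even and of four copies for $n$ odd, and has age $\ell=\lceil n/2\rceil$. As in \cite{HT}, the orbifold Hodge numbers with B-field $\xi$ are
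\[h^{p,q}_{\mathrm{orb}}(Y,\xi)=h^{p,q}(Y)+h^{p-\ell,q-\ell}(F_Y,\cL_\xi).\]
For $\xi=0$ these are the usual orbifold Hodge numbers. If in addition $n=2$, they are the Hodge numbers of the Calabi--Yau fourfolds of \cite{CGM}.

\begin{theorem}\label{thm: orbifolds}
For mirror triples, $h^{p,q}_{\mathrm{orb}}(Y,\xi)=h^{\dim Y-p,q}_{\mathrm{orb}}(\check Y,\check\xi)$.
\end{theorem}

\begin{proof}
Since $\dim Y=n+2\ell$, the twisted sectors match by Theorem \ref{thm: main}(1). For $n$ even, the untwisted sectors match by Theorem \ref{thm: main}(2). For $n$ odd,
\[H^*(Y)=\bigl(H^*(X)^+\otimes H^{\mathrm{even}}(A)\bigr)\oplus\bigl(H^*(X)^-\otimes H^1(A)\bigr).\]
The reflection $p\mapsto1-p$ exchanges the Hodge numbers of $H^{\mathrm{even}}(A)$ and $H^1(A)$. By Theorem \ref{thm: main}(2), each summand is thus mirror to the other summand of $H^*(\check Y)$.
\end{proof}

\section{Examples}\label{sec: examples}

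We first single out mirror pairs for which no B-field is needed.

\begin{cor}
Assume that $n$ is odd, and let $r$ be as in a mirror datum. Involutions in the same component of $\cM_L$ which act as $\mu(-\id_U\oplus\,r)\mu^{-1}$ and $\mu(-\id_U\oplus-r)\mu^{-1}$ satisfy
\[h^{p,q}(F)=h^{n-p,q}(\check F),\qquad h^{p,q}_{\mathrm{orb}}(Y)=h^{2n+1-p,q}_{\mathrm{orb}}(\check Y).\]
For OG10-type these are the lattice-theoretic mirror pairs.
\end{cor}

\begin{proof}
Take $a=a_0$, $b=b_0$ and $m=-a_0^2/2$. By \eqref{eq: xi}, $\xi=2b_0$ and $\check\xi=2a_0+(\delta^2/2-a_0^2)f$. Both classes are divisible by two. For OG10-type we have $\mu=\id$.
\end{proof}

Theorem \ref{thm: main} applies to the $20$-dimensional families of \cite[Prop.~3.1]{CCC}, for every $n$. These include the double EPW cubes and the Lehn--Lehn--Sorger--van Straten eightfolds. We conclude with the double EPW sextics, where the result can be compared with known computations.

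Let $n=2$ and $T=\langle2\rangle$. We choose a marking with $T\subset K$ and $r\delta=-\delta$. The fixed surface $F$ has
\[(h^{0,0},h^{1,0},h^{2,0},h^{1,1})=(1,0,45,100).\]
Take $a=b=0$ and $m=0$, so that $\xi=\delta$ and $\check\xi=0$. The involution $\check\rho$ is realized by the natural involution of $\Sigma^{[2]}$, where $(\Sigma,\iota)$ is a $K3$ surface with invariant lattice $U\oplus E_8^{\oplus2}\oplus\langle-2\rangle$. The fixed curve $\Gamma$ of $\iota$ consists of one elliptic curve and nine rational curves. Hence $\check F=\Gamma^{(2)}\sqcup\Sigma/\iota$ has
\[(h^{0,0},h^{1,0},h^{2,0},h^{1,1})=(56,10,0,120).\]
These two diamonds are not mirror, in accordance with \cite{CGM}. Theorem \ref{thm: main} states instead that $H^*(F,\cL_\delta)$ has Hodge numbers $(0,10,56,120)$. So $F$ has a connected \'etale double cover of irregularity $10$ and geometric genus $101$. This agrees with the invariants of the double EPW surface \cite{DK}.

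The mirror of $F$ with constant coefficients is obtained for $b=-\delta$. In that case $\check\xi=f$, and $H^*(\check F,\cL_f)$ has Hodge numbers $(45,0,1,100)$.

\end{document}
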